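\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\mc}{\mathcal C}
\newcommand{\ms}{\mathcal S}
\newcommand{\pc}{\mathcal P_c}
\newcommand{\one}{\mathbf 1}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\col}{\rightsquigarrow}

\title[Entropy solutions of pressureless Euler equations]{Global entropy solutions of the multi-dimensional pressureless Euler equations with alignment and nonlocal forces}
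\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
The pressureless Euler system with damping, confinement, interaction and alignment forces is the hydrodynamic limit of a Vlasov-type equation with strong local alignment, as long as its solution stays Lipschitz. We study what happens afterwards. In every dimension, for analytic kernels, a compactly supported integrable density and a bounded velocity of bounded variation, we construct global weak solutions which satisfy the entropy inequality for every convex function of the velocity. No smallness or symmetry is assumed, no Reynolds stress is added, and the system without forces is included. In dimension at least two these solutions are limits of sticky particle systems. They come arbitrarily close to the multi-stream Vlasov flow with the same data, so there are infinitely many of them once streams overlap. We also show that, for suitable well-prepared data in dimension at least two, the strong local alignment limit is this multi-stream flow. The construction uses weak inelastic collisions to concentrate each stream on a Kakeya-type set and to restore it a short time later.
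\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A large group of interacting agents can be described by its individual trajectories, by a distribution in phase space, or by a density and a single velocity field. The last description is the simplest, but it meets a basic difficulty when agents with different velocities arrive at the same place. We study this difficulty for the kinetic model
\begin{equation}\label{kin}
\pa_t f+v\cdot\nabla_x f+\nabla_v\cdot(G[f]f)=\beta\,\nabla_v\cdot((v-u)f),\qquad (x,v,t)\in\om\times\R^d\times\R_+ .
\end{equation}
Here $\om=\T^d$ or $\R^d$, $\rho=\int f\,dv$, $\rho u=\int vf\,dv$, and
\[
G[f](x,v):=-\gamma v-\lambda\big(\nabla V+\nabla W\star\rho\big)(x)+\alpha\int\phi(x-y)(w-v)\,f(dy,dw)
\]
collects damping, confinement, interaction and Cucker--Smale alignment. This is the model of Carrillo, Choi and Jung \cite{CCJ} without diffusion. When $\beta=0$ we call it the Vlasov equation.

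\subsection{Formal limit and entropy inequalities}
For $\beta=1/\e\to\infty$ one expects $f$ to become monokinetic, $f\simeq\rho\otimes\delta_u$. This leads to
\begin{equation}\label{euler}
\begin{aligned}
&\pa_t\rho+\nabla\cdot(\rho u)=0,\\
&\pa_t(\rho u)+\nabla\cdot(\rho u\otimes u)=-\gamma\rho u-\lambda\rho(\nabla V+\nabla W\star\rho)-\alpha\rho\int_\om\phi(x-y)(u(x)-u(y))\,\rho(dy).
\end{aligned}
\end{equation}
Local alignment dissipates every convex function $H$ of the velocity, because
\[
\int H(v)\,\nabla_v\cdot((v-u)f)\,dv=-\int(\nabla H(v)-\nabla H(u))\cdot(v-u)f\,dv\le0 .
\]
The admissibility condition inherited from \eqref{kin} is therefore
\begin{equation}\label{ent}
\pa_t(\rho H(u))+\nabla\cdot(\rho uH(u))\le\rho\,\nabla H(u)\cdot G[\rho\otimes\delta_u](x,u)\qquad\text{for all convex }H.
\end{equation}
Without forces, \eqref{euler} is the pressureless gas system associated with Zeldovich's model \cite{Z}, and \eqref{ent} is the family of entropy inequalities considered by Bouchut \cite{B}.

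The passage from \eqref{kin} to \eqref{euler} is justified in \cite{KV,FK,CCJ} during the lifespan of a Lipschitz solution, which is finite in general. In one dimension, solutions can be continued as measures by sticky particle dynamics; see \cite{ERS,BG} without forces and \cite{LT} with alignment. Adeleke and Leslie \cite{AL} recently extended this theory to unidirectional flows. As they point out, continuation after blow-up for general multi-dimensional flows is a long-standing open problem, even without forces.

Several results for $d\ge2$ are close to ours. Solutions with an additional Reynolds stress exist for general data \cite{CSW,CCT}, and in \cite{CCT} this stress is shown to vanish under a large-coupling condition. Convex integration gives weak solutions of systems of the form \eqref{euler}, with the energy inequality for a special set of data \cite{CFGS}. Bressan and Nguyen \cite{BN} found data with no sticky solution. Bianchini and Daneri \cite{BD} proved, without forces, that for data which are generic in the weak topology of measures the trajectories never meet, so that the free flow is a sticky solution. That theorem does not apply to a smooth datum whose trajectories cross.

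Our main result, Theorem \ref{thm_main}, gives global solutions of \eqref{euler}--\eqref{ent} in every dimension for a class of data which contains all compactly supported or periodic smooth and bounded $BV$ data. To our knowledge, this is new for $d\ge2$ even for smooth data and no forces. Theorem \ref{thm_sticky} derives these solutions from particle dynamics. Theorem \ref{thm_kin} shows that the restriction on time in the hydrodynamic limit of \cite{CCJ} cannot be removed.

The idea of the proof is as follows. The Vlasov flow satisfies the kinetic form of \eqref{ent}, but several streams may occupy the same region. We want to make them mutually singular. Condition \eqref{ent} leaves little room for this, since two overlapping streams can only produce velocities on the segment joining their own. This one direction is enough. A very weak collision, with a suitable oscillating strength, concentrates each stream on a set of small volume during most of a short time interval. The oscillation is chosen so that the stream fills its original volume again at the end of the interval, where a second collision erases the oscillation. Collisions already prescribed at later times can then still take place, and the procedure can be iterated by a Baire argument.

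The use of subsolutions and Baire's theorem follows De Lellis and Sz\'ekelyhidi \cite{DS}. Small sets made of many segments go back to Besicovitch \cite{Be}; see \cite{Fa} for sets with prescribed projections and \cite{Ko} for a construction by Baire's theorem. The new points are the reversible concentration by admissible collisions (Proposition \ref{prop_sep}) and the stability of later collisions (Proposition \ref{prop_track}).

We use the following notation. The circle is $\T=\R/\Z$, and $[\rho,u]:=(\mathrm{id},u)_\#\rho=\rho\otimes\delta_u$. The set of compactly supported probability measures on $\om\times\R^d$ is $\pc$. The symbol $\mu_n\wto\mu$ means weak convergence with supports in a common compact set. We write $d_{BL}$ for the bounded Lipschitz distance, $d_p$ for the Wasserstein distance of order $p$, and $2B$ for the ball concentric with $B$ and of twice its radius. On small balls of $\T^d$ we use Euclidean coordinates.

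Section \ref{sec_pre} contains preliminary facts and the main results. Sections \ref{sec_col}--\ref{sec_ex} prove the existence theorem, with one lemma postponed to Appendix \ref{app}. Section \ref{sec_lim} treats the particle and kinetic limits.

\section{Preliminaries and main results}\label{sec_pre}

The following assumptions are in force throughout.
\begin{itemize}
\item[{\bf (A1)}] $\gamma,\lambda,\alpha\ge0$. The functions $V,W,\phi$ are real analytic on $\om$, $W$ and $\phi$ are even, $\phi\ge0$, and $\nabla^2V$, $\nabla^2W$, $\phi$, $\nabla\phi$ are bounded.
\item[{\bf (A2)}] $\rho_0\in L^1(\om)$ is a compactly supported probability density, and $u_0:\om\to\R^d$ is bounded, Borel and approximately differentiable almost everywhere.
\end{itemize}
Assumption {\bf (A1)} covers the case without forces, quadratic and Gaussian potentials, and the Cucker--Smale weights $(1+|x|^2)^{-b}$, $b\ge0$. Assumption {\bf (A2)} allows every bounded $u_0\in BV_{loc}$. We set $f_0:=[\rho_0,u_0]$.

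\subsection{The Vlasov flow and subsolutions}
For $\mu\in\pc$ let $R(\mu):=1+\max|x|+\max|v|$, the maxima being taken over the support. On $\T^d$ the term $|x|$ is omitted.

\begin{lemma}\label{lem_vl}
For $\mu\in\pc$ the Vlasov equation has a unique compactly supported solution $\ms_t\mu=(\Phi^\mu_t)_\#\mu$, $t\in\R$, where $\Phi^\mu_t=(X_t,P_t)$ is the flow of the field $(v,G[\ms_t\mu])$. Moreover:
\begin{itemize}
\item[(i)] $R(\ms_t\mu)\le e^{C_0|t|}R(\mu)$, with $C_0$ independent of $\mu$.
\item[(ii)] If $\mu_n\wto\mu$ and $t_n\to t$, then $\Phi^{\mu_n}_{t_n}\to\Phi^\mu_t$ in $\mc^1_{loc}$ and $\ms_{t_n}\mu_n\wto\ms_t\mu$.
\item[(iii)] $\Phi^\mu_t(x,v)$ is real analytic in $(t,x,v)$.
\end{itemize}
\end{lemma}
\begin{proof}
Existence, uniqueness and weakly continuous dependence on $\mu$, locally uniformly in time, are classical \cite{Do,CCR}. Part (i) follows from $|G[\mu]|\le CR(\mu)$ on the support of $\mu$. In (ii), the fields $G[\ms_t\mu_n]$ and their derivatives in $(x,v)$ converge locally uniformly, hence so do the flows and their derivatives.

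For (iii), the restriction of $\Phi_t^\mu-\mathrm{id}$ to $\operatorname{supp}\mu$ solves an autonomous differential equation in the Banach space $\mc(\operatorname{supp}\mu;\R^{2d})$. Its right hand side is analytic, since the kernels extend holomorphically near every compact set. The solution is thus analytic in $t$. It follows that $G[\ms_t\mu](x,v)$ is jointly analytic, and so is its flow.
\end{proof}

Let $\mathcal Y$ be the set of Borel families $f=(f_t)_{t>0}$ of probability measures such that $f_t$ is supported in $\{|x|,|v|\le e^{C_0t}R(f_0)\}$ for a.e.\ $t$. We identify $f$ with the measure $f_t\,dt$. With convergence against continuous compactly supported functions, $\mathcal Y$ is a compact metrizable space.

\begin{definition}
An element $f\in\mathcal Y$ is a \emph{subsolution} if
\begin{equation}\label{sub}
\int_0^\infty\!\!\int\Big(H(v)(\pa_t\varphi+v\cdot\nabla_x\varphi)+\varphi\,\nabla H(v)\cdot G[f_t]\Big)\,df_t\,dt+\int_\om\varphi(0,x)H(u_0)\rho_0\,dx\ge0
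\end{equation}
for all convex $H\in\mc^1(\R^d)$ and all $0\le\varphi\in\mc^1_c([0,\infty)\times\om)$. A pair $(\rho,u)$ is a \emph{global entropy solution} of \eqref{euler} if $f_t=[\rho_t,u_t]$ is a subsolution.
\end{definition}

For an entropy solution, $\rho_t$ is a measure and \eqref{sub} is the weak form of \eqref{ent}. The choices $H=\pm1,\pm v_k$ give \eqref{euler} and its initial condition in the sense of distributions. The choice $H=|v|^2/2$ gives the local energy inequality, with no increase of energy at $t=0$.

We measure the distance to a monokinetic state by the velocity dispersion
\[
J(\mu):=\int|v-u_\mu(x)|^2\,d\mu,\qquad J_I(f):=\int_IJ(f_t)\,dt,
\]
where $u_\mu$ is the local mean velocity of $\mu$ and $I$ is a bounded interval.

\begin{lemma}\label{lem_closed}
The functionals $J_I$ are upper semicontinuous on $\mathcal Y$. The subsolutions form a closed subset of $\mathcal Y$, on which convergence implies convergence of density and momentum in $d_{BL}$, locally uniformly in time.
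\end{lemma}
\begin{proof}
The local mean velocity is the orthogonal projection of $v$ onto functions of $(t,x)$. Hence
\begin{equation}\label{Jinf}
J_I(f)=\inf_w\int_I\int|v-w(t,x)|^2\,df_t\,dt,
\end{equation}
where $w$ ranges over bounded Borel functions or, by density, over bounded continuous ones. An infimum of continuous functionals is upper semicontinuous.

For subsolutions, the mass and momentum equations show that density and momentum are locally Lipschitz in time for $d_{BL}$, with common constants. The Arzel\`a--Ascoli theorem gives the asserted convergence. As $G[f_t]$ depends only on density and momentum, the forces converge locally uniformly, and \eqref{sub} passes to the limit.
\end{proof}

\subsection{Main results}
We denote by $\bar f_t:=\ms_tf_0$ the Vlasov flow of the initial datum.

\begin{theorem}\label{thm_main}
Let $d\ge1$ and assume {\bf (A1)}--{\bf (A2)}. Then \eqref{euler} has a global entropy solution with data $(\rho_0,u_0)$. More precisely, there is a nonempty family $\mathcal E$ of such solutions with the following properties.
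\begin{itemize}
\item[(i)] If $\bar f_t$ is monokinetic for all $t<T^*$, then every member of $\mathcal E$ equals $\bar f$ on $(0,T^*)$.
\item[(ii)] There are $(\rho^n,u^n)\in\mathcal E$ with $[\rho^n,u^n]\to\bar f$ in $\mathcal Y$.
\item[(iii)] If $J(\bar f_t)>0$ on a set of times of positive measure, then $\mathcal E$ is infinite.
\end{itemize}
\end{theorem}

\begin{remark}\label{rem_ex}
A Lipschitz solution of \eqref{euler} defines a monokinetic solution of the Vlasov equation. By (i), the members of $\mathcal E$ continue it for all time. Case (iii) occurs, for example, without forces for $\rho_0=1$ and $u_0=(\sin2\pi x_1,0,\dots,0)$ on $\T^d$. There $J(\bar f_t)>0$ for all $t>1/2\pi$.
\end{remark}

A \emph{sticky particle solution} is a finite sum $f_t=\sum_pm_p\delta_{(x_p(t),\dot x_p(t))}$ in which $\ddot x_p=G[f_t](x_p,\dot x_p)$ between encounters, and particles which meet merge, conserving mass and momentum.

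\begin{theorem}\label{thm_sticky}
Let $d\ge2$, $(\rho,u)\in\mathcal E$ and $T>0$. There are sticky particle solutions $f^n$ on $[0,T]$ with $d_2(f^n_0,f_0)\to0$ whose density and momentum converge to $\rho$ and $\rho u$ in $d_{BL}$, uniformly on $[0,T]$.
\end{theorem}

By a weak solution of \eqref{kin} we mean a weakly continuous curve of probability densities, with locally bounded second moments, which solves \eqref{kin} in the sense of distributions. See \cite{KMT} for the existence theory.

\begin{theorem}\label{thm_kin}
Let $d\ge2$ and assume {\bf (A1)}--{\bf (A2)}. For every $\e>0$ there is a probability density $f_0^\e\in\mc_c^\infty(\om\times\R^d)$ such that every weak solution $f^\e$ of \eqref{kin} with $\beta=1/\e$ and datum $f_0^\e$ satisfies
\[
\sup_{0\le t\le1/\e}d_2(f^\e_t,\bar f_t)\le\e .
\]
\end{theorem}

\begin{remark}
If $u_0$ is Lipschitz, the bound at $t=0$ gives $\int|v-u_0|^2f_0^\e\,dxdv=\mathcal O(\e^2)$, and errors $\mathcal O(\e)$ for the kinetic energy and for the density in $d_{BL}$. So the data satisfy the preparation hypotheses (H2)--(H3) of \cite[Theorem 2.2]{CCJ}. In the example of Remark \ref{rem_ex}, the limit is nevertheless not monokinetic at any time after the blow-up.
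\end{remark}

\begin{remark}
Theorem \ref{thm_main} is an existence theorem and does not select a solution. We do not claim that the members of $\mathcal E$ are themselves sticky, or that they are limits of \eqref{kin}. Analyticity is used only in Lemma \ref{lem_flow} (i). The Coulomb potential is not covered.
\end{remark}

\section{Multi-stream measures and collisions}\label{sec_col}

In this section we introduce a class of subsolutions and prove that it is stable under strong perturbations.

\subsection{Streams}
A \emph{stream} is a measure $[\rho,u]$ with $0\le\rho\in L^1(\om)$ and $u\in\mc^1(\om;\R^d)$. A compactly supported finite measure is \emph{multi-stream} if it is a countable sum of streams. By the Radon--Nikodym theorem, a nonnegative measure dominated by a multi-stream measure is multi-stream.

An a.e.\ approximately differentiable map agrees with a $\mc^1$ map outside a set of arbitrarily small measure \cite[Theorem 3.1.16]{Fe}. Thus $f_0$ is multi-stream.

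\begin{definition}
Let $\mu_n,\mu$ have the same mass and supports in a common compact set. We write $\mu_n\Rightarrow\mu$ if there are countably many streams with
\begin{equation}\label{strong}
\mu=\sum_i[\rho_i,u_i],\qquad\mu_n\ge\sum_i[\rho^n_i,u^n_i],
\end{equation}
such that $\rho_i^n\to\rho_i$ in $L^1$ and $u^n_i\to u_i$ in $\mc^1_{loc}$ for each $i$.
\end{definition}
We may always assume $\rho_i^n\le\rho_i$. Since the masses are equal, $\mu_n\Rightarrow\mu$ implies $\mu_n\wto\mu$.

\begin{lemma}\label{lem_flow}
\begin{itemize}
\item[(i)] If $\mu\in\pc$ is multi-stream, so is $\ms_t\mu$ for a.e.\ $t$.
\item[(ii)] Let $\mu_n\Rightarrow\mu$, and let $\Phi_n\to\Phi$ in $\mc^1_{loc}$ be maps of $\om\times\R^d$ into itself. If the spatial marginal of $\Phi_\#\mu$ is absolutely continuous, then $(\Phi_n)_\#\mu_n\Rightarrow\Phi_\#\mu$.
\end{itemize}
\end{lemma}
\begin{proof}
Given a stream $[\rho,u]$ and a $\mc^1$ map $\Phi=(X,P)$, put $Y(x):=X(x,u(x))$. The open set $\{\det DY\ne0\}$ is covered by countably many balls $B$ such that $Y$ is a diffeomorphism near $\overline{2B}$. If $\rho$ vanishes outside such a ball, then
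\begin{equation}\label{push}
\Phi_\#[\rho,u]=[Y_\#\rho,U],\qquad U:=\zeta\,\big(P(\cdot,u)\circ Y^{-1}\big),
\end{equation}
where $\zeta\in\mc_c^\infty(Y(2B))$ equals $1$ near $Y(\overline B)$. By splitting $\rho$, we see that $\Phi_\#[\rho,u]$ is multi-stream whenever $\det DY\neq0$ holds $\rho$-a.e.

(i) Take $\Phi=\Phi^\mu_t$. For each $x$, the function $t\mapsto\det DY(x)$ is analytic and equals $1$ at $t=0$, so its zeros are isolated. By Fubini's theorem, for a.e.\ $t$ it is nonzero for a.e.\ $x$. We apply this to each stream of $\mu$.

(ii) For a stream $[\rho,u]$ in \eqref{strong}, the set $Y(\{\det DY=0\})$ is Lebesgue null by Sard's theorem. The hypothesis then gives $\det DY\ne0$ $\rho$-a.e. After refining \eqref{strong}, we may assume that $\rho$ and $\rho^n$ vanish outside a ball $B$ as above. The corresponding maps $Y_n$ converge to $Y$ in $\mc^1_{loc}$. For large $n$, formula \eqref{push} therefore applies with the same $\zeta$, and $U_n\to U$ in $\mc^1$. Also $(Y_n)_\#\rho^n\to Y_\#\rho$ in $L^1$: this follows from the change of variables formula for a fixed continuous density, and in general because push-forward is an $L^1$ contraction. For the finitely many remaining $n$ we omit this stream.
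\end{proof}

\subsection{Collisional flows}
\begin{definition}\label{def_col}
For multi-stream measures $\mu,\nu$ we write $\mu\col\nu$, and speak of a \emph{collision}, if
\[
\mu=\sum_k\big([\sigma_k,a_k]+[\sigma_k,b_k]\big),\qquad\nu=\frac12\sum_k\sum_{l=1}^4\big[\sigma_k,\,a_k+\theta_{kl}(b_k-a_k)\big]
\]
for countably many streams and functions $\theta_{kl}\in\mc^1(\om;[0,1])$ with $\sum_l\theta_{kl}=2$.
\end{definition}
Terms with $a_k=b_k$ allow any part of $\mu$ to remain unchanged. The choice $\theta_{kl}=1/2$ merges two streams. By convexity, a collision satisfies
\begin{equation}\label{jensen}
R(\nu)\le R(\mu),\qquad\int\varphi(x)H(v)\,d\nu\le\int\varphi(x)H(v)\,d\mu\quad\text{for }\varphi\ge0,\ H\text{ convex}.
\end{equation}

\begin{lemma}\label{lem_col}
Suppose that $\mu\col\nu$ and $\mu_n\Rightarrow\mu$, with $\mu_n$ multi-stream. Then there are collisions $\mu_n\col\nu_n$ with $\nu_n\Rightarrow\nu$.
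\end{lemma}
\begin{proof}
We take a common refinement of \eqref{strong} and Definition \ref{def_col}. Let $q_i$ be a version of the density of $[\rho_i,u_i]$ with respect to $\mu$ which vanishes off the graph of $u_i$, and set
\[
\sigma_{kij}(x):=\sigma_k(x)\,q_i(x,a_k(x))\,q_j(x,b_k(x)).
\]
Then $a_k=u_i$ and $b_k=u_j$ on $\{\sigma_{kij}>0\}$, and
\[
\sum_{i,j}\sigma_{kij}=\sigma_k,\qquad\sum_{k,j}(\sigma_{kij}+\sigma_{kji})=\rho_i .
\]
Put $\sigma^n_{kij}:=\sigma_{kij}\,\rho_i^n\rho_j^n/(\rho_i\rho_j)$, with the value $0$ where $\sigma_{kij}=0$. We have
\[
0\le\sigma_{kij}-\sigma^n_{kij}\le(\rho_i-\rho_i^n)+(\rho_j-\rho_j^n),\qquad
\sum_{k,i,j}\big([\sigma^n_{kij},u_i^n]+[\sigma^n_{kij},u_j^n]\big)\le\mu_n .
\]
Let these pairs collide with the coefficients $\theta_{kl}$, and leave the rest of $\mu_n$ unchanged. Each outgoing stream converges, in $L^1\times\mc^1_{loc}$, to the corresponding stream of $\nu$.
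\end{proof}

A \emph{collisional flow} on $[s,\infty)$ is a right-continuous curve in $\pc$ which starts from a multi-stream measure and evolves by $\ms$, except at finitely many times $t>s$ where $f_{t-}\col f_t$. Let $\mathcal R$ be the set of collisional flows on $[0,\infty)$ starting from $f_0$. It contains $\bar f$. By Lemma \ref{lem_vl} (i) and \eqref{jensen}, all its elements are subsolutions.

\begin{proposition}\label{prop_track}
Let $f$ be a collisional flow on $[s,\infty)$. Suppose that $s_n\to s$ and $\mu_n\Rightarrow f_s$, with $\mu_n$ multi-stream. Then there are collisional flows $f^n$ on $[s_n,\infty)$, starting from $\mu_n$, such that $f^n_t\wto f_t$ for all but finitely many $t>s$.
\end{proposition}
\begin{proof}
We use induction on the number of collisions of $f$. If there is none, Lemma \ref{lem_vl} (ii) applies. Otherwise let $r$ be the first collision time. By Lemma \ref{lem_flow} (i), there are $r_n\to r$ with $r_n>s_n$ such that $\ms_{r_n-s_n}\mu_n$ is multi-stream. Lemmas \ref{lem_vl} (ii) and \ref{lem_flow} (ii) give $\ms_{r_n-s_n}\mu_n\Rightarrow f_{r-}$. Lemma \ref{lem_col} provides collisions at the times $r_n$ with outcomes $\nu_n\Rightarrow f_r$, to which we apply the induction hypothesis.
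\end{proof}

\section{Separation of streams on a short time interval}\label{sec_sep}

The strength of our collisions will be modulated by the following profile.

\begin{lemma}\label{lem_kak}
For every $\delta>0$ there is a step function $\kappa:\T\to[0,1)$, constant on each of finitely many arcs, such that
\begin{itemize}
\item[(i)] the set $\{(\ell,a+\ell\kappa(a)):|\ell|\le1,\ a\in\T\}\subset[-1,1]\times\T$ has area less than $\delta$;
\item[(ii)] $\kappa(a+\kappa(a))=\kappa(a-\kappa(a))=\kappa(a)$ outside a set of measure less than $\delta$.
\end{itemize}
\end{lemma}

The proof is in Appendix \ref{app}. To see what the lemma provides, split the mass at $a$ into two halves moving with velocities $\pm\kappa(a)$. By (i), the mass occupies a small set at most times $\ell\in(0,1)$. By (ii), at time $1$ most points receive two halves with opposite velocities, and merging them restores the original state.

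\begin{proposition}\label{prop_sep}
Let $\mu\in\pc$ be multi-stream and let $\eta>0$. There is $\tau_0>0$ with the following property. If $0<\tau<\tau_0$ and $\ms_\tau\mu$ is multi-stream, then there are times $\tau_n>\tau$, $\tau_n\to\tau$, and collisions $\mu\col\mu_n$ and $\ms_{\tau_n}\mu_n\col\nu_n$ such that
\[
\mu_n\wto\mu,\qquad\nu_n\Rightarrow\ms_\tau\mu,\qquad\int_0^\tau J(\ms_t\mu_n)\,dt<\eta\tau .
\]
\end{proposition}

\begin{proof}
Set $L:=e^{C_0}R(\mu)$ and $\eta':=\eta/(2+8L^2)$. All particle velocities below are bounded by $L$ up to time $1$. We write $\Phi_t=(X_t,P_t)$ for $\Phi_t^\mu$.

\medskip
\noindent$\bullet$ (Step A: Pairing of the streams) We claim that
\begin{equation}\label{dec}
\mu=\mu^0+\sum_{i=1}^{2m}\mu^i+\mu^r,\qquad\mu^i=[\rho_i,u_i]\quad(1\le i\le2m),
\end{equation}
with the following properties. The mass of $\mu^r\ge0$ is less than $\eta'$. The measure $\mu^0$ is a finite sum of streams with bounded densities, and $J(\mu^0)=0$. The indices $1,\dots,2m$ come in pairs $\{i,i'\}$ with $\rho_i=\rho_{i'}$. Each $\rho_i$ is bounded and vanishes outside a small ball $B_i$, and for some vector $\xi_i$,
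\[
\xi_i\cdot e_i>0\ \text{ on }\overline{2B_i},\qquad\text{where }e_i:=u_{i'}-u_i .
\]

Indeed, after discarding a small mass, $\mu$ is a finite sum $\sum_j[\sigma_j,a_j]$ with bounded densities. Go through the pairs $j<l$ in turn. Each time, subtract $\min(\sigma_j,\sigma_l)\one_{\{a_j\ne a_l\}}$ from the two current densities. At the end $\sigma_j\sigma_l=0$ wherever $a_j\neq a_l$, so what remains is monokinetic. This is $\mu^0$. The open set $\{a_j\ne a_l\}$ is covered by countably many balls of the required kind. We split each subtracted pair accordingly and keep finitely many pieces, which proves the claim.

Choose a bounded continuous $w_0$ with $\int|v-w_0(x)|^2d\mu^0<\eta'$, and let $w_i:=u_i$ for $i\ge1$. For $i\ge1$ define
\[
Y_{i,t}(x):=X_t(x,u_i(x)),\qquad z_i(t,x):=DY_{i,t}(x)^{-1}D_vX_t(x,u_i(x))\,e_i(x).
\]
Note that $z_i(0,\cdot)=0$ and $\pa_tz_i(0,\cdot)=e_i$. Let $Q$ be a closed ball whose interior contains all the $\overline{2B_i}$ and the spatial support of $\mu$; in the periodic case let $Q=\T^d$. By continuity we can fix $\tau_0\le1$ such that, for $0\le t\le\tau_0$,
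\begin{gather}
\sum_{i=0}^{2m}\int|v-w_i(x)|^2\,d(\Phi_t)_\#\mu^i<\eta',\label{ca}\\
\big\|D[X_t(\cdot,u(\cdot))]-\mathrm{Id}\big\|\le\tfrac14\ \text{ on }Q,\qquad\xi_i\cdot\pa_tz_i>0\ \text{ on }\overline{2B_i}.\label{cb}
\end{gather}
Here $u$ is any of the finitely many velocity fields in $\mu^0,\dots,\mu^{2m}$.

Now fix $\tau$ as in the statement. On $\overline{2B_i}$ define the continuous functions
\[
g_i(x):=\frac1{\xi_i\cdot z_i(\tau,x)},\qquad\ell_i(t,x):=g_i(x)\,\xi_i\cdot z_i(t,x).
\]
Then $\ell_i(0,\cdot)=0$, $\ell_i(\tau,\cdot)=1$, and $\pa_t\ell_i$ has a positive lower bound. Below, $C$ may depend on everything chosen so far, but not on the two parameters $\delta$ and $h$. Limits as $h\to0$ are taken with $\delta$ fixed.

\medskip
\noindent$\bullet$ (Step B: The first collision) Let $\delta>0$. We choose profiles $\kappa_1,\dots,\kappa_{2m}$ successively from Lemma \ref{lem_kak}. If $N_i$ denotes the number of values of $\kappa_i$, the tolerance $\delta_j$ for $\kappa_j$ is taken so small that
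\begin{equation}\label{hier}
(1+N_1+\dots+N_{j-1})\,\delta_j\le\delta .
\end{equation}
By extending $g_i$ and mollifying at scale $\sqrt h$, we obtain uniformly bounded $g_i^h\in\mc^1(\om)$ such that $g^h_i\to g_i$ uniformly on $\overline{2B_i}$ and $h\|\nabla g^h_i\|_{L^\infty}\to0$. For $|c|\le1$ put
\[
u_i^{h,c}:=u_i+\big(\sqrt h+hc\,g_i^h\big)e_i ,
\]
so that $u_i^{h,c}\to u_i$ in $\mc^1_{loc}$. Let $\mu^h$ be obtained from \eqref{dec} by replacing each $\mu^i$, $i\ge1$, with
\[
\mu^{i,h}:=\frac12\sum_{c\in\kappa_i(\T)}\ \sum_\pm\Big[\rho_i\one_{\{\kappa_i(\xi_i\cdot x/h)=c\}},\,u_i^{h,\pm c}\Big].
\]
We also write $\mu^{0,h}:=\mu^0$. On the set where the profiles of $i$ and $i'$ take the values $c$ and $c'$, the four new velocities have the form $u_i+\theta e_i$, with
\[
\theta=\sqrt h\pm hc\,g_i^h\qquad\text{and}\qquad\theta=1-\sqrt h\mp hc'g_{i'}^h .
\]
These four functions add up to $2$ and take values in $[0,1]$ for small $h$. Hence $\mu\col\mu^h$. Clearly $\mu^{i,h}\wto\mu^i$ and $\mu^h\wto\mu$.

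Let $\Phi^h_t=(X^h_t,P^h_t)$ be the flow generated by $\mu^h$. By Lemma \ref{lem_vl} (ii), it converges to $\Phi_t$ in $\mc^1_{loc}$, uniformly for $0\le t\le\tau_0$. Set
\[
Y^{h,c}_{i,t}(x):=X^h_t\big(x,u_i^{h,c}(x)\big).
\]
By \eqref{cb}, for small $h$ these maps are injective on $Q$, with Jacobians between $2^{-d}$ and $2^d$. The same holds for the streams of $\mu^0$. With $N_0:=1$, we conclude that
\begin{equation}\label{dens}
\text{the spatial density of }(\Phi^h_t)_\#\mu^{i,h}\text{ is at most }CN_i,\qquad0\le i\le2m .
\end{equation}

For $x\in B_i$, define $y\in2B_i$ by $Y^{h,0}_{i,t}(y)=Y_{i,t}^{h,c}(x)$. The derivatives of $X^h_t$ and of $(Y^{h,0}_{i,t})^{-1}$ converge uniformly to continuous limits. A first order expansion therefore gives $y=x+hc\,g_i(x)z_i(t,x)+o(h)$. In particular,
\begin{equation}\label{phase}
\frac{\xi_i\cdot y}h=\frac{\xi_i\cdot x}h+c\,\ell_i(t,y)+o(1),
\end{equation}
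uniformly for $x\in B_i$, $|c|\le1$ and $0\le t\le\tau_0$.

\medskip
\noindent$\bullet$ (Step C: Estimate of the dispersion) By Lemma \ref{lem_kak} (i), the set
\[
\{(\ell,a\pm\ell\kappa_i(a)):0\le\ell\le1,\ a\in\T\}
\]
has area less than $\delta_i$. It is a finite union of parallelograms. Hence there is a continuous $\psi_i\ge0$ on $[0,1]\times\T$ which is at least $1$ near its closure and has integral at most $\delta_i$. By \eqref{phase}, for small $h$ and $0\le t\le\tau$, the spatial marginal of $(\Phi_t^h)_\#\mu^{i,h}$ is concentrated on
\[
E_i(t):=Y^{h,0}_{i,t}\Big(\big\{y\in2B_i:\psi_i\big(\ell_i(t,y),\xi_i\cdot y/h\big)\ge1\big\}\Big).
\]
We average the rapidly oscillating periodic variable and then change variables from $t$ to $\ell_i$. This yields
\begin{equation}\label{small}
\limsup_{h\to0}\int_0^\tau|E_i(t)|\,dt\le2^d\int_{2B_i}\int_0^\tau\!\!\int_\T\psi_i(\ell_i(t,y),a)\,da\,dt\,dy\le C\delta_i .
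\end{equation}

Let $E_0(t):=\om$. Given $(t,x)$, let $j$ be the largest index with $x\in E_j(t)$, and let $w(t,x)$ be the projection of $w_j(x)$ onto the closed ball of radius $L$. On the support of $\ms_t\mu^h$ we have $|v-w|\le2L$. For the $i$th piece we also have $|v-w|\le|v-w_i|$, unless $x\in E_j(t)$ for some $j>i$. Using \eqref{Jinf} and \eqref{dens}, we obtain
\[
\int_0^\tau J(\ms_t\mu^h)\,dt\le\sum_{i=0}^{2m}\int_0^\tau\!\!\int|v-w_i|^2\,d(\Phi^h_t)_\#\mu^{i,h}\,dt+4L^2\eta'\tau+C\sum_{i<j}N_i\int_0^\tau|E_j(t)|\,dt .
\]
Together with \eqref{ca}, \eqref{hier} and \eqref{small}, this gives
\begin{equation}\label{disp}
\limsup_{h\to0}\int_0^\tau J(\ms_t\mu^h)\,dt\le\frac{\eta\tau}2+C\delta .
\end{equation}

\medskip
\noindent$\bullet$ (Step D: The second collision) By Lemma \ref{lem_flow} (i), choose $\tau_h\in(\tau,\tau_0)$ with $\tau_h\to\tau$ such that $\ms_{\tau_h}\mu^h$ is multi-stream. Fix $i\ge1$ and drop it from the subscripts. Formula \eqref{push}, with one fixed cutoff $\zeta$, gives
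\[
(\Phi_\tau)_\#[\rho,u]=[\sigma,U],\qquad(\Phi^h_{\tau_h})_\#[\rho,u^{h,c}]=[\sigma^{h,c},U^{h,c}].
\]
As in Lemma \ref{lem_flow}, $\sigma^{h,c}\to\sigma$ in $L^1$ and $U^{h,c}\to U$ in $\mc^1$.

We need a finer expansion. Before the cutoff is applied, the fields satisfy
\[
U^{h,c}\big(Y^{h,c}_{\tau_h}(x)\big)=P^h_{\tau_h}\big(x,u^{h,c}(x)\big).
\]
Comparing this identity with the one for $c=0$, we find
\[
(U^{h,c}-U^{h,0})\big(Y^{h,c}_{\tau_h}(x)\big)=hc\,g(x)\Big(D_vP_\tau(x,u(x))-DU(Y_\tau(x))\,D_vX_\tau(x,u(x))\Big)e(x)+o(h),
\]
locally uniformly in $2B$. Thus $U^{h,c}=U^{h,0}+hc\,\Lambda+o(h)$, with a continuous $\Lambda$ independent of $c$ and $h$. The linear term cancels in $\Delta^{h,c}:=\frac12(U^{h,c}+U^{h,-c})-U^{h,0}$, and so
\begin{equation}\label{cancel}
\|\Delta^{h,c}\|_{L^\infty}=o(h),\qquad\|\nabla\Delta^{h,c}\|_{L^\infty}=o(1).
\end{equation}

By Lemma \ref{lem_kak} (ii), there are disjoint sets $A_c\subset\T$, $c\in\kappa(\T)$, each a finite union of closed arcs, with total length greater than $1-\delta$ and such that
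\[
\kappa(a+c)=\kappa(a-c)=c\qquad\text{for all $a$ in a neighborhood of }A_c .
\]
Define the disjoint sets
\[
D_c:=Y^{h,0}_{\tau_h}\big(\{y\in2B:\xi\cdot y/h\in A_c\}\big).
\]
Suppose that $x\in B$ and $Y^{h,\pm c}_{\tau_h}(x)\in D_c$. Since $\ell(\tau_h,\cdot)\to1$ uniformly, \eqref{phase} shows that $\xi\cdot x/h$ is within $o(1)$ of $A_c\mp c$. For small $h$ this forces $\kappa(\xi\cdot x/h)=c$. Consequently,
\[
(\Phi^h_{\tau_h})_\#\mu^{i,h}\ge\frac12\sum_c\sum_\pm\big[\tilde\sigma^{h,c},U^{h,\pm c}\big],\qquad\tilde\sigma^{h,c}:=\min(\sigma^{h,c},\sigma^{h,-c})\one_{D_c}.
\]

For each $c$ we merge the two streams on the right hand side. Choose smooth functions $\chi_c$ on $\T$ with disjoint supports and $\chi_c=1$ on $A_c$. The merged streams then add up to the single stream $[\sigma^h,U^h]$, where
\[
\sigma^h:=\sum_c\tilde\sigma^{h,c},\qquad U^h:=U^{h,0}+\sum_c\chi_c\Big(\frac{\xi\cdot(Y^{h,0}_{\tau_h})^{-1}}h\Big)\Delta^{h,c}.
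\]
The oscillating factors have gradients of size $\mathcal O(1/h)$, so \eqref{cancel} implies $U^h\to U$ in $\mc^1$. Moreover,
\[
\limsup_{h\to0}\|\sigma^h-\sigma\|_{L^1}\le\lim_{h\to0}\int_B\rho(y)\one_{\{\xi\cdot y/h\notin\bigcup_cA_c\}}\,dy\le\delta .
\]
We perform these mergers for all $i\ge1$ and leave the rest of $\ms_{\tau_h}\mu^h$ unchanged. This defines a collision $\ms_{\tau_h}\mu^h\col\nu^h$ with
\begin{equation}\label{lower}
\nu^h\ge\sum_{i=1}^{2m}[\sigma_i^h,U_i^h]+(\Phi^h_{\tau_h})_\#(\mu^0+\mu^r).
\end{equation}

Finally, let $\delta=\delta(n)\to0$ with $C\delta<\eta\tau/4$, and for each $n$ choose $h=h(n)$ small enough. Then $\mu^h\wto\mu$, and \eqref{disp} gives the required bound on the dispersion. Also $\sigma_i^h\to\sigma_i$ in $L^1$ and $U_i^h\to U_i$ in $\mc^1$ along this sequence. Applying Lemma \ref{lem_flow} (ii) to the last term of \eqref{lower}, we conclude that $\nu^h\Rightarrow\ms_\tau\mu$.
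\end{proof}

\section{Global existence of entropy solutions to the system \eqref{euler}}\label{sec_ex}

\subsection{Density of flows with small dispersion}
\begin{proposition}\label{prop_dense}
Let $f\in\mathcal R$, let $\mathcal N$ be an open neighborhood of $f$ in $\mathcal Y$, and let $T,\eta>0$. There is $f'\in\mathcal R\cap\mathcal N$ with $J_{(0,T)}(f')\le C_T\eta$, where $C_T$ depends only on $T$, $C_0$ and $R(f_0)$.
\end{proposition}
\begin{proof}
Consider the intervals $[s,s+\tau]\subset(0,T)$ which contain no collision time of $f$, for which $f_s$ and $f_{s+\tau}$ are multi-stream, and for which $\tau$ is less than the number $\tau_0(f_s,\eta)$ of Proposition \ref{prop_sep}. By Lemma \ref{lem_flow} (i), almost every $s$ is the left endpoint of arbitrarily short intervals of this kind. Vitali's covering theorem gives finitely many disjoint ones, $I_1,\dots,I_M$ in increasing order, which cover $(0,T)$ up to measure $\eta$.

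We modify $f$ on these intervals, starting from the last. Suppose that $f'\in\mathcal R$ agrees with $f$ until some time after the end of $I_k=[s,s+\tau]$, and belongs to
\[
\mathcal N_k:=\mathcal N\cap\bigcap_{j>k}\big\{J_{I_j}<\eta|I_j|\big\}.
\]
This holds for $k=M$ with $f'=f$. By Lemma \ref{lem_closed}, $\mathcal N_k$ is open.

Apply Proposition \ref{prop_sep} to $\mu=f_s$. Define $f^n_t:=f_t$ for $t<s$ and $f^n_t:=\ms_{t-s}\mu_n$ for $s\le t<s+\tau_n$. Since $\nu_n\Rightarrow f'_{s+\tau}$, Proposition \ref{prop_track} continues $f^n$ from $\nu_n$ in such a way that $f^n_t\wto f'_t$ for a.e.\ $t$. Then $f^n\in\mathcal R$ and $J_{I_k}(f^n)<\eta|I_k|$. By dominated convergence, $f^n\to f'$ in $\mathcal Y$. For large $n$ we thus have $f^n\in\mathcal N_{k-1}$, and $f^n$ agrees with $f$ before $I_k$.

After $M$ steps we reach an element of $\mathcal R\cap\mathcal N_0$. The intervals contribute at most $\eta T$ to $J_{(0,T)}$. The remaining times contribute at most $\eta\,e^{2C_0T}R(f_0)^2$.
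\end{proof}

\subsection{Proof of Theorem \ref{thm_main}}
The closure $\overline{\mathcal R}$ in $\mathcal Y$ is a nonempty compact metrizable space. By Lemma \ref{lem_closed}, it consists of subsolutions, and the sets
\[
\mathcal U_n:=\{f\in\overline{\mathcal R}:J_{(0,n)}(f)<1/n\}
\]
are relatively open. By Proposition \ref{prop_dense} they are dense. Baire's theorem shows that $\mathcal E:=\bigcap_n\mathcal U_n$ is dense in $\overline{\mathcal R}$. Every $f\in\mathcal E$ has $J(f_t)=0$ for a.e.\ $t$, so $f_t=[\rho_t,u_t]$ and $(\rho,u)$ is a global entropy solution.

Since $\bar f\in\mathcal R$, density gives (ii). Under the hypothesis of (iii), $\bar f$ lies in the closure of $\mathcal E$ but not in $\mathcal E$, so $\mathcal E$ is infinite. For (i), note that a collision cannot change a monokinetic measure, because then $a_k=b_k$ a.e.\ on $\{\sigma_k>0\}$. Hence every element of $\mathcal R$ equals $\bar f$ on $(0,T^*)$, and this property passes to the closure. \qed

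\section{Particle and kinetic limits after the crossing of trajectories}\label{sec_lim}

\subsection{Proof of Theorem \ref{thm_sticky}}
The argument is modeled on the approximation of dissipative flows by finite sticky systems in \cite{BD}, where there are no forces. By Lemma \ref{lem_closed} and a diagonal argument, it suffices to approximate a flow $f\in\mathcal R$. Take a partition $0=t_0<\dots<t_M=T$ which contains the collision times of $f$ in $(0,T]$. At the other positive nodes we regard $f$ as having a trivial collision.

On bounded sets of velocities, the particle system has a Lipschitz constant in the maximum norm which is independent of the number of particles and of their masses, the total mass being $1$. We can therefore choose the partition so fine that, for velocities bounded by $e^{C_0T}R(f_0)+1$, an infinitesimal variation $(\delta v_p)$ of the velocities at time $t_j$ produces variations of the positions with
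\begin{equation}\label{var}
\Big|\frac{\delta x_p(t)}{t-t_j}-\delta v_p\Big|\le\frac14\max_q|\delta v_q|,\qquad t_{j-1}\le t<t_j .
\end{equation}

We construct $f^n$ backward in time. Suppose that $f^n_{t_j}$ consists of finitely many particles at distinct positions and that $d_\infty(f^n_{t_j},f_{t_j})\to0$. For $j=M$ this can be arranged directly. Let $(x^n,v^n)$ and $(x,v)$ be random variables with these two laws which are uniformly $o(1)$ apart.

In Definition \ref{def_col}, assign to the outgoing velocity $a+\theta(b-a)$ the incoming velocity $b$ with probability $\theta$, and $a$ otherwise. This gives a bounded random vector $Z$ with $\E[Z\,|\,x,v]=0$ such that $(x,v+Z)$ has law $f_{t_j-}$. We take $Z$ conditionally independent of $(x^n,v^n)$ given $(x,v)$. Let $Z^n$ be the conditional expectation of $Z$ given $(x^n,v^n)$ and the cell containing $Z$ in a grid of mesh $1/n$. The law of $(x^n,v^n+Z^n)$ splits each particle into finitely many fragments with the same total mass and momentum. It converges to $f_{t_j-}$ in $d_\infty$.

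Split each fragment into two equal twins, and add arbitrarily small opposite vectors to their velocities. We regard these vectors as parameters, and evolve the system backward by $\ms$. For two particles $p\neq q$, varying the parameter of $p$ so that $\delta v_p=\omega$ changes $v_p-v_q$ by $\omega$ or $2\omega$. By \eqref{var}, the map from the parameters to $x_p(t)-x_q(t)$ is thus a submersion for each $t\in[t_{j-1},t_j)$. Its zero set has codimension $d\ge2$ in the product of parameter space and time, so its projection to parameter space is null.

We can therefore choose the parameters so that no two particles meet on $[t_{j-1},t_j)$. Read forward in time, the system is a sticky particle solution whose mergers at $t_j$ produce $f^n_{t_j}$. By Lemma \ref{lem_vl} (ii), $d_\infty(f^n_t,f_t)\to0$ uniformly on $[t_{j-1},t_j)$. This completes the induction. \qed

\subsection{Proof of Theorem \ref{thm_kin}}
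We use a modulated energy as in \cite{FK,CCJ}, but around a particle solution. Let $T=1/\e$. By Lemma \ref{lem_vl}, there is a solution $f^N_t=\frac1N\sum_p\delta_{(x_p(t),v_p(t))}$ of the Vlasov equation with
\[
\sup_{0\le t\le T}d_2(f^N_t,\bar f_t)<\e/2 .
\]
The $N$-particle flow consists of diffeomorphisms, and the sets $\{x_p=x_q\}$ have codimension $d\ge2$. The initial configurations which lead to an encounter therefore form a null set. After a small perturbation, the positions stay distinct on $[0,T]$. There is then a smooth compactly supported field $w$ on $[0,T]\times\om$ with $w(t,x_p(t))=v_p(t)$.

Let $f_0^\e$ be a mollification of $f^N_0$ at a small scale $r$, and let $f^\e$ be any weak solution with this datum. The field $(v,G[f^\e]+\beta(u^\e-v))$ is square integrable with respect to $f^\e_t\,dt$ on $[0,T]$. By the superposition principle \cite[Theorem 8.2.1]{AGS}, there is a random absolutely continuous curve $(X,P)$, with law $f^\e_t$ at each time, such that
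\[
\dot X=P,\qquad\dot P=G[f^\e_t](X,P)+\beta\big(u^\e(t,X)-P\big).
\]
Let $(\bar X,\bar P)$ be the particle trajectory whose initial point is nearest to $(X(0),P(0))$. For small $r$ it has law $f^N_t$. It satisfies
\[
\bar P=w(t,\bar X),\qquad G[f^N_t](\bar X,\bar P)=\pa_tw(t,\bar X)+\bar P\cdot\nabla w(t,\bar X).
\]
On the torus we lift both curves to $\R^d$, with nearby initial points. Put
\[
\Delta:=|X-\bar X|+|P-\bar P|,\qquad\mathcal M(t):=\E|X-\bar X|^2+\E|P-w(t,X)|^2 .
\]
Then $\E\Delta^2\le C\mathcal M$ and $\mathcal M(0)\le Cr^2$. Here and below, $C$ is independent of $r$ and $\beta$. Since $\bar P$ is bounded, {\bf (A1)} and the identity above give
\[
\big|G[f^\e_t](X,P)-\pa_tw(t,X)-P\cdot\nabla w(t,X)\big|\le C(\Delta+\E\Delta).
\]
Since $u^\e(t,X)=\E[P\,|\,X]$, the local alignment contributes
\[
\beta\,\E\big[(P-w(t,X))\cdot(u^\e(t,X)-P)\big]=-\beta\,\E|P-u^\e(t,X)|^2\le0 .
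\]
It follows that $\mathcal M'\le C\mathcal M$. By Gr\"onwall's lemma, $d_2(f^\e_t,f^N_t)\le Cr$ on $[0,T]$. We conclude by choosing $r$ with $Cr\le\e/2$. \qed

\appendix

\section{Proof of Lemma \ref{lem_kak}: A Kakeya-type profile}\label{app}

We refine a step function in such a way that the number of segments through a point behaves like a critical branching process, which dies out. Percolation on trees was used for a related purpose by Bateman and Katz \cite{BK}.

Let $\kappa$ be a step function with rational values $c_1,\dots,c_m\in[0,1)$ and level sets $I_1,\dots,I_m$. Denote by $\mathcal B(\kappa)$ the set where the identities in (ii) fail. The set in (i) is $\{Z_\kappa>0\}$, where
\[
Z_\kappa(\ell,b):=\#\{a\in\T:a+\ell\kappa(a)=b\}=\sum_{k=1}^m\one_{I_k}(b-\ell c_k).
\]
Let $q$ be a common denominator of the $c_k$, and let $\chi$ be the indicator function of $[0,1/2)\subset\T$. For a large integer $N$ define
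\[
\kappa_N(a):=c_k+\frac{\chi(M_ka)}{M_k}\quad\text{for }a\in I_k,\qquad M_k:=qN^k .
\]
This is again a step function with rational values in $[0,1)$.

Suppose that $a\in I_k\setminus\mathcal B(\kappa)$ and that both points $a\pm c_k$ are at distance more than $1/N$ from the jumps of $\kappa$. Then $a\pm\kappa_N(a)\in I_k$. Since $M_k\kappa_N(a)$ is an integer, $\kappa_N(a\pm\kappa_N(a))=\kappa_N(a)$. Hence
\begin{equation}\label{bad}
\limsup_{N\to\infty}|\mathcal B(\kappa_N)|\le|\mathcal B(\kappa)| .
\end{equation}

Next fix $\ell\in[-1,1]$ and put $\omega_\ell(y):=1-\chi(y)+\chi(y-\ell)$. For $b$ outside a set of measure $\mathcal O(1/N)$,
\[
Z_{\kappa_N}(\ell,b)=\sum_{k=1}^m\one_{I_k}(b-\ell c_k)\,\omega_\ell\big(M_k(b-\ell c_k)\big).
\]
The function $\omega_\ell$ takes the values $0,1,2$ on sets of measure $p,1-2p,p$, where $p=\operatorname{dist}(\ell,\Z)$. With the convention $0^0=1$, its generating function is
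\[
F_\ell(z):=\int_\T z^{\omega_\ell(y)}\,dy=z+p(1-z)^2,\qquad0\le z\le1 .
\]
If $b$ is uniformly distributed on $\T$, the law of
\[
\big(b,\,M_1(b-\ell c_1),\dots,M_m(b-\ell c_m)\big)
\]
converges to the uniform law on $\T^{m+1}$. Indeed, its Fourier coefficient at $(n_0,\dots,n_m)\neq0$ vanishes whenever $n_0+q\sum_kn_kN^k\neq0$, and this holds for all large $N$. Testing against a bounded function which is continuous almost everywhere, we find
\begin{equation}\label{gen}
\lim_{N\to\infty}\int_\T z^{Z_{\kappa_N}(\ell,b)}\,db=\int_\T F_\ell(z)^{Z_\kappa(\ell,b)}\,db .
\end{equation}

Let $z_0(\ell):=0$ and $z_{n+1}(\ell):=F_\ell(z_n(\ell))$. For $\ell\notin\Z$ this sequence increases to $1$, the only fixed point of $F_\ell$. Define
\[
\mathcal A_n(\kappa):=\int_{-1}^1\int_\T\Big(1-z_n(\ell)^{Z_\kappa(\ell,b)}\Big)\,db\,d\ell .
\]
Then $\mathcal A_0(\kappa)$ is the area in (i). By \eqref{gen} and dominated convergence, $\mathcal A_n(\kappa_N)\to\mathcal A_{n+1}(\kappa)$ as $N\to\infty$.

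For the zero function, $\mathcal B(0)$ is empty and $Z_0\equiv1$, so $\mathcal A_n(0)\to0$. Choose $n$ with $\mathcal A_n(0)<\delta$. Starting from zero, we refine $n$ times, each time with a sufficiently large $N$. By \eqref{bad} and the last limit, after $j$ refinements we have $\mathcal A_{n-j}(\kappa)<\delta$ and $|\mathcal B(\kappa)|<\delta$. The case $j=n$ is the lemma. \qed

\end{document}
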